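\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathsf G}
\newcommand{\CE}{\mathcal C}
\newcommand{\LL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\renewcommand{\k}{\Bbbk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Lower central series and products of linear syzygies]
{Lower central series and products of linear syzygies of hyperplane arrangements}
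\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=E/I$ be the Orlik-Solomon algebra of a hyperplane arrangement, and let
$\phi_k$ be the lower central series ranks of the arrangement group. Schenck and
Suciu expressed $\phi_4$ through the resolution of $A$ over the exterior algebra
$E$. We extend their formula to every $k$. The data needed are the Betti numbers
of the linear strand and its Massey products of length at most $k/2$. In
particular, Koszul syzygies suffice for $\phi_5$.

We then show that the bound $k/2$ is sharp. The Betti diagram, together with the
ranks attached to products of length at most $m$, determines $\phi_k$ if and only
if $k\le 2m+1$, and one graphic arrangement of nine hyperplanes requires products
of every length. Among graphic or Koszul arrangements, Koszul syzygies suffice in
all degrees exactly when the linear strand is minimal. For general quotients of
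$E$, the bound is sharp even if the shorter products are known up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{LCS ranks and syzygies}
Let $\A$ be a central arrangement of $n$ complex hyperplanes, and let $\phi_k$ be
the rank of the $k$-th lower central series (LCS) quotient of the fundamental
group of its complement. Let $A=E/I$ be the Orlik-Solomon algebra over a field
$\k$ of characteristic $0$, and put $b'_{ij}=\dim\Tor^E_i(A,\k)_j$. Then
$\phi_1=n$ and $\phi_2=b'_{12}$, while a formula of Falk \cite{Fa} amounts to
$\phi_3=b'_{23}$. Schenck and Suciu set out to read the LCS ranks from the
resolution of $A$ over $E$, and proved in \cite[Theorem 4.12]{SS} that
\begin{equation}
\label{eq:ss}
\phi_4=b'_{34}+\binom{b'_{12}}{2}-\delta_4,
\end{equation}
where $\delta_4$ counts the minimal Koszul syzygies of degree $4$. In higher
degrees they give a recursion \cite[Theorem 4.9]{SS}, whose correction terms
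involve the resolution of $\k$ over $A$.

Later work has settled special classes. The two LCS formulas conjectured in
\cite{SS}, for minimal linear strand (MLS) arrangements and for graphic
arrangements, were proved by Papadima and Suciu \cite{PS06} and by Lima-Filho and
Schenck \cite{LFS}. The numbers $b'_{k-1,k}$ were identified with the Chen ranks
\cite{FL,PS04,SS06}, and Aprodu, Farkas, Raicu and Suciu \cite{AFRS} have recently
computed them for large $k$. The examples of Roos \cite{Ro} indicate that the
$\phi_k$ are much less regular. We know of no extension of \eqref{eq:ss} beyond
$k=4$. In this paper we give one for all $k$, and we determine how much
information it must use.

\subsection{A formula in every degree}
Define integers $w_k$ by
\begin{equation}
\label{eq:w}
\prod_{k\ge2}(1-t^k)^{w_k}=1-\sum_{i\ge1}b'_{i,i+1}t^{i+1}.
\end{equation}
There are operations $m_2,m_3,\dots$ on the linear strand of $\Tor^E(A,\k)$, with
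values in the quadratic strand. The first is multiplication, and the others encode
Massey products. We prove in Theorem~\ref{thm:formula} that, for every arrangement
and every $k\ge2$,
\begin{equation}
\label{eq:main}
\phi_k=w_k-\rho_k,
\end{equation}
where $\rho_k$ is the rank of an explicit matrix built from
$m_2,\dots,m_{\lfloor k/2\rfloor}$. The case $k=4$ is \eqref{eq:ss}. The next case is
\begin{equation}
\label{eq:five}
\phi_5=b'_{45}+b'_{12}b'_{23}
-\dim\big(\Tor_1^E(A,\k)_2\cdot\Tor_2^E(A,\k)_3\big).
\end{equation}

\subsection{Sharpness}
The operations $m_2,\dots,m_j$ determine a block of the matrix in each degree $d$.
Call its rank $\rho_d^{(j)}$. Theorem~\ref{thm:sharp} says that
\[
n,\ (b'_{id})_{i,d}\ \text{and}\ (\rho^{(j)}_d)_{j\le m,\,d\ge2}\
\text{ determine }\phi_k
\quad\Longleftrightarrow\quad k\le 2m+1.
\]
The counterexamples are real arrangements in $\C^3$. For $m=1$ they show that the
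term $\delta_4$ in \eqref{eq:ss} cannot be recovered from the Betti diagram.

The same operations give an upper bound $\phi_k^{[j]}$ for $\phi_k$, which is
exact for $k\le 2j+1$. For the graph $K_5$ with one edge removed, it is strict at
$k=2j+2$ for every $j$ (Theorem~\ref{thm:onegraph}). The bound $\phi_k^{[2]}$ uses
only Koszul syzygies, and is the direct analogue of \eqref{eq:ss}. For graphic or
Koszul arrangements, it is exact in all degrees if and only if the arrangement is
MLS (Theorem~\ref{thm:mls}).

Formula \eqref{eq:main} holds for every graded quotient $E/I$ with
$I\subseteq E^{\ge2}$. In that generality, even the isomorphism type of the
shorter operations does not determine $\phi_k$ (Theorem~\ref{thm:iso}). We have
not proved this last statement for Orlik-Solomon algebras.

\subsection{Methods}
Formula \eqref{eq:main} comes from a presentation of the derived holonomy Lie
algebra, whose generators were identified with the linear strand by Fr\"oberg and
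L\"ofwall \cite{FL}. We obtain the relations from Chen's power series connection
\cite{Ch}, a form of the homotopy transfer of Kadeishvili \cite{Ka}. The use of
Massey products on Koszul homology to study the residue field is classical for
commutative rings; see Avramov \cite{Av}, and, for the linear strand of a Koszul
algebra, \cite{CKR,Cr+}. The sharpness results rest on locating the contribution
of a clique in the lower central series of the derived Lie algebra, and on a
cocycle built from the infinitesimal Burau representation.

\section{Massey products on the linear strand}

In this section and the next, $E$ is the exterior algebra on $e_1,\dots,e_n$, and
$A=E/I$ for an arbitrary homogeneous ideal $I\subseteq E^{\ge2}$. We define the
operations $m_j$, and use them to present the derived holonomy Lie algebra.

\subsection{The holonomy Lie algebra}
Our Lie algebras are graded by a positive \emph{weight}, and are
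finite-dimensional in each weight. Duals are taken weight by weight. We write
$\gamma_1\g=\g$, $\gamma_{j+1}\g=[\g,\gamma_j\g]$ and $\g'=\gamma_2\g$, and let
$\CE(\g)=\bigwedge\g^*$ be the Chevalley-Eilenberg algebra. If $\g=\LL/J$, with
$\LL$ free and $J\subseteq\LL'$, then Hopf's formula reads
\begin{equation}
\label{eq:hopf}
H_2(\g)=J/[\LL,J].
\end{equation}
Here a cycle $\sum u_i\wedge v_i$ corresponds to $\sum[\tilde u_i,\tilde v_i]$,
for any lifts $\tilde u_i,\tilde v_i\in\LL$.

The holonomy Lie algebra $\h$ of $A$ is generated by $(A^1)^*$ in weight $1$, with
relations $(A^2)^*\subseteq\bigwedge^2(A^1)^*$. We put $\phi_k=\dim\h_k$. For an
Orlik-Solomon algebra these are the LCS ranks, by Kohno \cite{K83}.

\subsection{The Cartan complex}
The algebra $E[y]=E\otimes\k[y_1,\dots,y_n]$, with $dy_i=e_i$, is the polynomial
de Rham complex, and so is a free resolution of $\k$ over $E$. Hence $K=A[y]$
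computes the algebra $\Tor^E(A,\k)$. Give $e_i$ degree $1$ and $y_i$ degree $0$,
and give both weight $1$. Then $K$ is a commutative differential graded algebra
(cdga), and its cohomology in degree $p$ is the $p$-th strand:
\[
T^p_d:=H^p(K)_d=\Tor^E_{d-p}(A,\k)_d .
\]
We have $T^0=\k$, and the linear strand $T^1$ lies in weights $\ge2$. Taking Euler
characteristics gives
\begin{equation}
\label{eq:euler}
\sum_{p,d}(-1)^p\dim T^p_d\;t^d=\frac{\Hilb(A,-t)}{(1-t)^n}.
\end{equation}

\subsection{Higher products}
For $p=1,2$, choose decompositions $K^p=dK^{p-1}\oplus T^p\oplus C^p$ that respect
weights, the first two summands making up the cocycles. Let
$\pi\colon K^2\to T^2$ be the projection. Let $h\colon K^2\to C^1$ be inverse to
$d$ on $dK^1$, and zero on $T^2\oplus C^2$. Starting from the inclusion
$\lambda_1\colon T^1\to K^1$, define maps on $(T^1)^{\otimes j}$, for $j\ge2$, by
\begin{equation}
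\label{eq:rec}
\begin{gathered}
\nu_j(\alpha_1,\dots,\alpha_j)=\sum_{i=1}^{j-1}
\lambda_i(\alpha_1,\dots,\alpha_i)\,\lambda_{j-i}(\alpha_{i+1},\dots,\alpha_j),\\
\lambda_j=-h\nu_j,\qquad m_j=\pi\nu_j.
\end{gathered}
\end{equation}
Thus $m_j\colon(T^1)^{\otimes j}\to T^2$ preserves weights, and $m_2$ is the product.

Put $V=(T^1)^*$ and $R=(T^2)^*$, and let
$\LL\subseteq\bigoplus_jV^{\otimes j}$ be the free Lie algebra on $V$. It is graded
both by weight and by \emph{length}, the number of factors from $V$. The weight is
always at least twice the length.

View $\lambda_j$ as an element $\omega_j$ of
$\prod_dK^1_d\otimes(V^{\otimes j})_d$. Since elements of $K^1$ anticommute,
\eqref{eq:rec} says that $\omega=\sum\omega_j$ satisfies
\begin{equation}
\label{eq:omega}
\omega=\omega_1-\tfrac12h[\omega,\omega].
\end{equation}
By induction on the length, $\omega$ has coefficients in $\LL$. The same is then
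true of $\frac12\pi[\omega,\omega]$, which is the tensor of the map
\[
\partial=\sum_{j\ge2}m_j^*\colon R\longrightarrow\LL'.
\]
Let $J$ be the ideal of $\LL$ generated by $\partial R$.

\begin{thm}
\label{thm:pres}
There is a weight-preserving isomorphism $\h'\cong\LL/J$.
\end{thm}

\begin{proof}
Put $\g=\LL/J$. We first construct a cdga map $\CE(\g)\to K$. By \eqref{eq:omega},
the curvature $\Omega=d\omega+\frac12[\omega,\omega]$ is the projection of
$\frac12[\omega,\omega]$ to $T^2\oplus C^2$. Modulo $J$, its $T^2$-component
vanishes. The identity $d\Omega=[\Omega,\omega]$ shows that, modulo $J$, the term
of $\Omega$ of least weight is closed. Since $d$ is injective on $C^2$, we get
$\Omega\equiv0$ modulo $J$. So $\omega$ defines a cdga map $f\colon\CE(\g)\to K$.

On $H^1(\g)=V^*=T^1$, the map $f$ is the identity. By \eqref{eq:hopf}, a class in
$H^2(\g)$ is given by a functional $\ell$ on $J$ that kills $[\LL,J]$. Extend
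$\ell$ to $\LL$. The class is represented by $(u,v)\mapsto\ell[u,v]$, which $f$
sends to $\frac12\ell[\omega,\omega]$. The class of this cocycle is
$\ell\circ\partial\in R^*=T^2$. As $\partial R$ spans $J/[\LL,J]$, the map $f$ is
injective on $H^2$.

Next we compare $K$ with $\CE(\h')$. There is a surjective cdga map $\CE(\h)\to A$,
which identifies $\h_1^*$ with $A^1$ and kills $\h_{\ge2}^*$. By \eqref{eq:hopf},
it induces isomorphisms on $H^p$ for $p\le2$. Hence its kernel $N$ has $H^p(N)=0$
for $p\le2$. Put $D=\CE(\h)[y]$, with $dy_i=e_i$. We obtain surjections
\[
K\xleftarrow{\ q\ }D\xrightarrow{\ r\ }\CE(\h'),
\]
where $r$ sets all $e_i$ and $y_i$ to zero. Filtering $\ker q=N[y]$ by the degree
in $y$ shows that $H^p(\ker q)=0$ for $p\le2$. In particular, $q$ is an isomorphism
on $H^1$. Now filter $D=E[y]\otimes\bigwedge(\h')^*$ by the weight of the second
factor. The associated graded complex is the tensor product of complexes
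$E[y]\otimes\CE(\h')$. Therefore $r$ is a quasi-isomorphism.

We lift $f$ to a cdga map $F\colon\CE(\g)\to D$, by induction on the weight. Given
a basis element $\xi$ of $\g^*$, choose $\eta\in D^1$ of the same weight with
$q\eta=f\xi$. The element $F(d\xi)$ is already defined, and $d\eta-F(d\xi)$ is a
$2$-cocycle of $\ker q$. It equals $d\zeta$ for some $\zeta\in\ker q$, and we set
$F\xi=\eta-\zeta$.

The composite $rF$ is dual to a Lie algebra map $\h'\to\g$, which is bijective on
$H_1$ and surjective on $H_2$. The first property makes it onto. The five-term
exact sequence then shows that its kernel $\mathfrak k$ satisfies
$\mathfrak k=[\h',\mathfrak k]$. Since weights are positive, $\mathfrak k=0$.
\end{proof}

\section{Computing the ranks $\phi_k$}

We now count dimensions in Theorem~\ref{thm:pres}, and record what survives when
only the first few operations are known.

\subsection{The formula}
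Let $\rho_k$ be the rank of the map
\begin{equation}
\label{eq:matrix}
\bigoplus_{s\ge0}(V^{\otimes s}\otimes R)_k\longrightarrow\LL_k,\qquad
v_1\otimes\dots\otimes v_s\otimes r\longmapsto
[v_1,[\dots,[v_s,\partial r]\dots]].
\end{equation}

\begin{thm}
\label{thm:formula}
For all $k\ge2$, we have $\phi_k=w_k-\rho_k$. The map \eqref{eq:matrix} involves
only the operations $m_j$ with $j\le k/2$, in weights at most $k$.
\end{thm}

\begin{proof}
By the Poincar\'e-Birkhoff-Witt theorem, \eqref{eq:w} says that $w_k=\dim\LL_k$.
The image of \eqref{eq:matrix} is $J_k$, and $\h_k=\h'_k$. Finally, $m_j$ vanishes
in weights below $2j$.
\end{proof}

\begin{cor}
\label{cor:low}
For $k=4,5$, the number $\rho_k$ is the dimension of $(T^1\cdot T^1)_k$. Hence
\eqref{eq:ss} and \eqref{eq:five} hold. The next two ranks are
\begin{align*}
\phi_6&=b'_{56}+b'_{12}b'_{34}+\tbinom{b'_{23}}{2}+2\tbinom{b'_{12}+1}{3}-\rho_6,\\
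\phi_7&=b'_{67}+b'_{12}b'_{45}+b'_{23}b'_{34}+(b'_{12})^2b'_{23}-\rho_7 .
\end{align*}
\end{cor}

\begin{proof}
In weights at most $5$ there are no brackets of length $3$, so \eqref{eq:matrix}
reduces to $m_2^*$. The product of two classes in $\Tor_1$ is the class of their
Koszul syzygy, so $\rho_4=\delta_4$. The values of $w_k$ are found by counting
brackets.
\end{proof}

\begin{example}
If $A$ is Koszul, then $\CE(\h)\to A$ is a quasi-isomorphism, and so is the map $q$
above. Thus $T^2\cong H^2(\h')$, and $\partial$ identifies $R$ with $J/[\LL,J]$.
This applies to the braid arrangement of $K_4$, by \cite{SY}. Its linear strand
begins $4,10,15,20,25$, by \cite[Lemma 6.9]{SS}. By \eqref{eq:euler}, $R$ vanishes
in weights $\le4$, and has dimensions $6$ and $25$ in weights $5$ and $6$. We get
$\phi_4=21$, $\phi_5=60-6=54$ and $\phi_6=150-25=125$, in agreement with Kohno's
formula \cite{K85}.
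\end{example}

\subsection{Truncations}
Fix $j\ge1$. The operations $m_2,\dots,m_j$ determine the composite of
\eqref{eq:matrix}, in weight $d$, with the projection to $\LL/\gamma_{j+1}\LL$. Let
$\rho_d^{(j)}$ be its rank. By Theorem~\ref{thm:pres},
\begin{equation}
\label{eq:rhoj}
\rho_d^{(j)}=\dim(\LL/\gamma_{j+1}\LL)_d-\dim(\h'/\gamma_{j+1}\h')_d .
\end{equation}

The \emph{initial form} of a weight-homogeneous element of $\LL$ is its component
of least length. The initial forms of elements of $J$ span a bigraded ideal
$\ini(J)$, namely the kernel of $\LL\to\bigoplus_i\gamma_i\h'/\gamma_{i+1}\h'$. Let
$J^{[j]}$ be the ideal generated by the initial forms of length at most $j$. It too
is determined by $m_2,\dots,m_j$; for instance, $J^{[2]}$ is generated by $m_2^*R$.
For $k\ge2$, put
\[
\phi_k^{[j]}=\dim(\LL/J^{[j]})_k .
\]
The descriptions in terms of $\h'$ show that $\rho_d^{(j)}$ and $\phi_k^{[j]}$ do
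not depend on the chosen decompositions of $K$.

\begin{cor}
\label{cor:bounds}
We have $w_k=\phi_k^{[1]}\ge\phi_k^{[2]}\ge\cdots\ge\phi_k$. If $k\le2j+1$, then
$\phi_k=\phi_k^{[j]}=w_k-\rho_k^{(j)}$.
\end{cor}

\begin{proof}
The ideals $J^{[j]}$ increase from $0$ to $\ini(J)$, and $\dim\ini(J)_k=\dim J_k$.
If $k\le2j+1$, then $\LL_k$ has no component of length greater than $j$.
\end{proof}

\section{Graphic arrangements}

In this section we use graphs to show that the range $k\le2j+1$ in
Corollary~\ref{cor:bounds} cannot be enlarged, for either truncation.

\subsection{The contribution of a clique}
Let $\G$ be a simple graph, and let $\kappa_s$ be the number of its cliques with
$s+1$ vertices. The holonomy Lie algebra of the graphic arrangement has one
generator $t_{ij}=t_{ji}$ for each edge. The relations are
$[t_{ij},t_{il}+t_{jl}]=0$ whenever $i,j,l$ span a triangle, and $[t_e,t_f]=0$
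whenever the edges $e,f$ lie in no common triangle. They show that the subalgebra
$\n_i$ generated by the edges at a vertex $i$ is an ideal.

The \emph{support} of a Lie monomial is the set of endpoints of its edges. The
relations are homogeneous for the support, so $\h=\bigoplus_W\h^W$, where $W$ runs
over the sets of vertices. Each ideal $\gamma_j\h'$ is the sum of its intersections
with the $\h^W$, and these depend only on the subgraph induced on $W$.

Parts (1) and (2) of the next lemma underlie the graphic LCS formula of \cite{LFS}.
The new point is (3). The second half of its proof adapts an argument of
\cite{PS06}.

\begin{lem}
\label{lem:clique}
Let $W$ be a set of $s+1\ge2$ vertices.
\begin{enumerate}
\item If $i,j$ are distinct and not adjacent, then $[\n_i,\n_j]=0$. If $W$ is not
a clique, then $\h^W=0$.
\item If $W$ is a clique, then $\h^W_d=0$ for $d<s$, and $\dim\h^W_s=(s-1)!$.
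\item If $s\ge2$, then $\h^W\subseteq\gamma_{\lfloor s/2\rfloor}\h'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The generators of $\n_i$ commute with those of $\n_j$. Consider a right-normed
monomial whose support contains $i$ and $j$. The innermost bracket that involves
both vertices lies in $[\n_i,\n_j]$, so the monomial vanishes.

(2) We may assume that $\G$ is the complete graph on $W=\{0,\dots,s\}$. By
\cite{K85}, the ideal $\n_0$ is free on the elements $a_i=t_{0i}$. Thus $\h^W$ is
the span of those monomials in this free Lie algebra that use every letter. The
multilinear part has dimension $(s-1)!$.

(3) Keep this notation. For distinct nonzero $l,i,j$ we have
$[t_{li},a_l]=[a_l,a_i]$ and $[t_{li},a_j]=0$. Hence $\beta=[t_{li},t_{lj}]\in\h'$
satisfies
\[
[\beta,a_l]=[[a_l,a_i],a_j]-[[a_l,a_j],a_i]=[a_l,[a_i,a_j]],
\]
and $\beta$ commutes with $a_p$ for $p\notin\{l,i,j\}$. For $s\ge4$, take
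$(l,i,j)=(s-2,s-1,s)$. Then
\[
[a_1,[\dots,[a_{s-2},[a_{s-1},a_s]]\dots]]
=\big[\beta,\,[a_1,[\dots,[a_{s-3},a_{s-2}]\dots]]\big].
\]
The monomial on the left and its permutations span $\h^W_s$. By induction from the
trivial cases $s=2,3$, we obtain $\h^W_s\subseteq\gamma_{\lfloor s/2\rfloor}\h'$.

Since $\gamma_{\lfloor s/2\rfloor}\h'$ is an ideal of $\h$, it remains to show that
$\h^W$ lies in the ideal $\mathfrak j$ generated by $\h^W_s$. We use induction on
$s$, the case $s=1$ being clear. A right-normed monomial that uses every letter
lies in the ideal generated by $[a_i,\h^{W\setminus i}]$, for some $i\neq0$. The set
\[
\mathfrak c=\{\xi\in\h\mid[\xi,\n_i]\subseteq\mathfrak j\}
\]
is an ideal. It contains $\h^{W\setminus i}_{s-1}$, because the bracket of this
space with a generator of $\n_i$ lies in $\h^W_s$. By induction, $\mathfrak c$
contains $\h^{W\setminus i}$. Hence $[a_i,\h^{W\setminus i}]\subseteq\mathfrak j$.
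\end{proof}

\begin{cor}
\label{cor:kappa}
For all $j\ge1$ and all $d$, the dimension of $(\h'/\gamma_{j+1}\h')_d$ is a linear
combination of $\kappa_2,\dots,\kappa_{2j+1}$, with coefficients independent of
the graph.\qed
\end{cor}

For $j=1$, this recovers the dependence of the linear strand on $\kappa_2$ and
$\kappa_3$ found in \cite[Lemma 6.9]{SS}.

\begin{thm}
\label{thm:sharp}
For every $k\ge4$, there are two real arrangements in $\C^3$ whose ranks $\phi_k$
differ by $(k-1)!$, and which have
\begin{enumerate}
\item the same ranks $\phi_d$, for all $d<k$;
\item the same Betti numbers $b'_{id}$, for all $i$ and $d$;
\item the same ranks $\rho_d^{(j)}$, for all $d$ and all $j<\lfloor k/2\rfloor$.
\end{enumerate}
Consequently, for $m\ge1$, the number of hyperplanes, the Betti diagram, and the
ranks $\rho_d^{(j)}$ with $j\le m$ determine $\phi_k$ if and only if $k\le2m+1$.
\end{thm}

\begin{proof}
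Take $\binom{k+1}{r}$ copies of $K_r$, for each $2\le r\le k+1$. Let $\G_+$ be the
disjoint union of those with $k+1-r$ even, and let $\G_-$ be the disjoint union of
the others. For $s\ge1$,
\[
\kappa_s(\G_+)-\kappa_s(\G_-)=\sum_r(-1)^{k+1-r}\binom{k+1}{r}\binom{r}{s+1}
=\begin{cases}1&\text{if }s=k,\\0&\text{otherwise.}\end{cases}
\]
Let $\A_\pm$ be the section of the graphic arrangement of $\G_\pm$ by a generic
$3$-dimensional subspace defined over $\mathbb R$. Taking the section does not
change the flats of rank two, so it does not change $\h$. The assertions about
$\phi_d$ for $d\le k$ now follow from Lemma~\ref{lem:clique}(1) and (2).

If $j<\lfloor k/2\rfloor$, then $2j+1<k$. By Corollary~\ref{cor:kappa}, the two Lie
algebras $\h'/\gamma_{j+1}\h'$ have the same dimension in each weight. The case
$j=1$ shows that the linear strands have the same Betti numbers. Then (3) follows
from \eqref{eq:rhoj}.

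In rank three, $T^p=0$ for $p\ge3$, by \cite[Lemma 2.3]{SS}. Moreover,
\[
\Hilb(A,t)=(1+t)\Big(1+(n-1)t+\big(\tbinom{n-1}{2}-\phi_2\big)t^2\Big)
\]
is the same for $\A_+$ and $\A_-$. By \eqref{eq:euler}, the quadratic strands also
have the same Betti numbers, which proves (2). The last assertion follows from
these examples and Corollary~\ref{cor:bounds}.
\end{proof}

\begin{example}
For $k=4$, the graphs are $K_5\sqcup10K_3$ and $5K_4\sqcup10K_2$. Both have
$(\kappa_1,\kappa_2,\kappa_3)=(40,20,5)$. They give two arrangements of $40$ planes
with the same Betti diagram, and with $\phi_4=111$ and $\phi_4=105$, respectively.
\end{example}

\subsection{A graph that needs products of every length}
The arrangements above grow with $k$. For the bounds $\phi_k^{[j]}$, a single
arrangement serves in all degrees.

\begin{thm}
\label{thm:onegraph}
Let $\G$ be $K_5$ with one edge removed. Then $\phi_{2m}<\phi_{2m}^{[m-1]}$ for
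every $m\ge2$.
\end{thm}

\begin{proof}
Label the vertices $1,2,3,p,q$, with $p$ and $q$ not adjacent. Put $a_i=t_{ip}$,
$b_i=t_{iq}$ and $\beta=[t_{12},t_{13}]$. The element
\[
\xi=(\ad\beta)^{m-2}[a_1,a_2]
\]
lies in $\n_p$. By Lemma~\ref{lem:clique}(1), it commutes with every
$v\in(\n_q)_2$, so $\xi\wedge v$ is a $2$-cycle of $\h'$. We claim that its homology
class is nonzero for some $v$.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\k^3$, and let
$P_{ij}$ be the matrix of the transposition $(ij)$. The affine Lie algebra
$\k^3\rtimes\mathfrak{gl}_3$ has bracket $[(u,M),(u',M')]=(Mu'-M'u,[M,M'])$. The
assignments
\begin{align*}
\Phi\colon\quad&a_i\mapsto(\epsilon_i,1),&&b_i\mapsto0,&&t_{ij}\mapsto(0,P_{ij}-1),\\
\Psi\colon\quad&a_i\mapsto0,&&b_i\mapsto(\epsilon_i,-1),&&t_{ij}\mapsto(0,1-P_{ij})
\end{align*}
respect the defining relations of $\h$. For instance, $\Phi$ sends both $[a_i,a_j]$
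and $[t_{ij},a_i]$ to $(\epsilon_j-\epsilon_i,0)$. Write $\Phi=(f,M)$ and
$\Psi=(g,M')$. The representations $M'$ and $-M^{\mathsf T}$ differ by scalars on
the generators, so they agree on $\h'$. Thus $f$ and $g$ are $1$-cocycles of $\h'$
with values in mutually dual modules. Their cup product
\[
c(\eta,\zeta)=\langle f\eta,g\zeta\rangle-\langle f\zeta,g\eta\rangle
\]
is a $2$-cocycle of $\h'$ with trivial coefficients.

Let $P\subset\k^3$ be the plane where the coordinates add up to zero. The matrix
$M(\beta)=[P_{12},P_{13}]$ is the difference of the two $3$-cycles, and its square
acts on $P$ as $-3$. Hence $f\xi=M(\beta)^{m-2}(\epsilon_2-\epsilon_1)$ is a nonzero
vector of $P$. The vectors $g[b_i,b_j]=\epsilon_i-\epsilon_j$ span $P$, and the
standard pairing is nondegenerate on $P$. Since $fv=0$, we can choose $v$ with
$c(\xi,v)=\langle f\xi,gv\rangle\ne0$. This proves the claim.

Identify $\h_2$ with $V_2$. By the claim and \eqref{eq:hopf}, the element
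\[
z=\big[(\ad\beta)^{m-2}[a_1,a_2],\,v\big]\in\LL,
\]
of length $m$ and weight $2m$, lies in $J$ but not in $[\LL,J]$. It is its own
initial form. Suppose that $z\in J^{[m-1]}$. Since its weight is twice its length,
$z$ is then a sum of iterated brackets of elements of $V_2$ with initial forms of
length $j<m$ and weight $2j$. No element of weight $2j$ has length greater than
$j$, so these initial forms belong to $J$. Thus $z\in[\LL,J]$, a contradiction. We
conclude that $J^{[m-1]}_{2m}\neq\ini(J)_{2m}$.
\end{proof}

\section{Minimal linear strand arrangements}

By Theorem~\ref{thm:onegraph}, the equality $\phi_k=\phi_k^{[2]}$ can fail from
$k=6$ on. We now ask when it holds in all degrees.

\subsection{Localization}
Recall from \cite{SS} that $\A$ is MLS if
$b'_{23}=2\sum_{X\in L_2(\A)}\binom{\mu(X)+1}{3}$. Assign to a Lie monomial the
intersection of its hyperplanes. This grades $\h$ by the flats of $\A$, and
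exhibits the holonomy Lie algebra of each localization $\A_X$ as a retract of $\h$.
Since $\phi_3=b'_{23}$, the arrangement is MLS exactly when no flat of rank three
contributes to $\h_3$. So $\A$ is MLS if and only if all its localizations of rank
three are.

We will use the following facts about the first resonance variety, taken over
$\C$; see \cite{LY,FY}. It is a finite union of linear subspaces. Each nonzero
component is the pullback of $H^1(C)$ by a dominant map from the projectivized
complement to a punctured projective line $C$. Each $X\in L_2(\A)$ with
$\mu(X)\ge2$ gives a component $L_X$ of dimension $\mu(X)$, and
$I_2=\bigoplus_X\bigwedge^2L_X$.

\begin{thm}
\label{thm:mls}
If $\A$ is MLS, then $\phi_k=\phi_k^{[2]}$ for all $k\ge2$. The converse holds if
$\A$ is graphic, or if $A$ is Koszul.
\end{thm}

\begin{proof}
If $\A$ is MLS, then $\h'$ is a direct product of free Lie algebras, by
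\cite{PS06} (see also \cite{Su}). Such a product is presented by commutators of
generators, so $\ini(J)=J^{[2]}$.

Conversely, suppose that $\ini(J)=J^{[2]}$. The initial form of a
weight-homogeneous element of $J\cap\gamma_3\LL$ is then also the initial form of
an element of $[\LL,J]$. Subtracting repeatedly gives $J\cap\gamma_3\LL=[\LL,J]$.
By \eqref{eq:hopf}, the natural map
\begin{equation}
\label{eq:inj}
H_2(\h')\longrightarrow\textstyle\bigwedge^2H_1(\h')
\end{equation}
is injective. This property passes to retracts of $\h$.

Assume that $\A$ is not MLS, and choose a localization $\B$ of rank three that is
not MLS. Its Orlik-Solomon algebra is Koszul. Indeed, in the graphic case $\B$ is
the arrangement of $K_4$, by Lemma~\ref{lem:clique}, and in the other case the
algebra is a retract of a Koszul algebra. We may take $\k=\C$. From now on, let $A$
and $\h$ belong to a decone of $\B$. Deconing does not change $\h'$, and now $A$ is
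Koszul, with $A^2\ne0$ and $A^3=0$.

Let $S$ be the symmetric algebra on $\h_1$. By Shapiro's lemma and Koszulness, the
$S$-modules $H_*(\h')=H_*(\h,S)$ are the homology of the complex
\[
0\longrightarrow S\otimes(A^2)^*\longrightarrow S\otimes(A^1)^*\longrightarrow S .
\]
A reducible arrangement of rank three is MLS, so $\B$ is irreducible. Therefore
$1-\dim A^1+\dim A^2>0$, by Crapo \cite{Cr}, and $H_2(\h')$ is not a torsion module.

The module $H_1(\h')$ is supported on the resonance variety
$\mathcal R\subseteq A^1$. The map \eqref{eq:inj} is $S$-linear, where $\h_1$ acts
on the target by the Leibniz rule. For this action, a polynomial that vanishes on
$\mathcal R+\mathcal R$ is nilpotent. As \eqref{eq:inj} is injective, there is no
such nonzero polynomial. Hence $A^1=L+L'$ for two components $L,L'$ of
$\mathcal R$.

These components come from maps to curves $C$ and $C'$. Since $L\cdot L'=A^2\ne0$,
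the map to $C\times C'$ is dominant, so the pullback of logarithmic forms is
injective. It follows that $A\cong H^*(C)\otimes H^*(C')$. Thus
$\mathcal R=L\cup L'$ and $I_2=\bigwedge^2L\oplus\bigwedge^2L'$, so $L$ and $L'$ are
precisely the components $L_X$. Moreover, $\h$ is a product of two free Lie
algebras, of ranks $\dim L$ and $\dim L'$. Computing $\phi_3$ shows that $\B$ is
MLS, a contradiction.
\end{proof}

\section{Arbitrary quotients of the exterior algebra}

Theorem~\ref{thm:sharp} compares ranks. In this last section we compare the
operations themselves, in the generality of Theorem~\ref{thm:formula}. We consider
algebras with $T^p=0$ for $p\ge3$, and extend $\partial$ to a map
$U(\LL)\otimes R\to\LL$ by the adjoint action.

\begin{definition}
Two such quotients $A$ and $\tilde A$ of $E$ are \emph{$j$-equivalent} if there are
a Lie algebra isomorphism $\LL\to\tilde\LL$ and a compatible module isomorphism
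$U(\LL)\otimes R\to U(\tilde\LL)\otimes\tilde R$, which preserve weights and commute
with $\partial$ modulo $\gamma_{j+1}\tilde\LL$.
\end{definition}

Dually, the operations $m_2,\dots,m_j$ agree after an $A_\infty$ change of
coordinates. In particular, $j$-equivalent algebras have the same Betti diagram. If
$j\ge2$, the linear parts of the two isomorphisms identify the algebras
$\Tor^E(A,\k)$ and $\Tor^E(\tilde A,\k)$.

\begin{thm}
\label{thm:iso}
The $j$-equivalence class of a quotient of $E$ determines $\phi_k$ if $k\le2j+1$.
For every $k\ge2j+2$, there are $j$-equivalent quotients of an exterior algebra
with different ranks $\phi_k$.
\end{thm}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:bounds}. For the second, put
$m=\lfloor k/2\rfloor\ge j+1$. We use the familiar device of encoding a long
relation by quadratic ones. In $\k\langle x,y\rangle$, expand
\[
(xy-yx)^{m-1}x^{k-2m+1}=\sum_{|w|=k-1}c_w\,w .
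\]
Let $\mathfrak f$ be the free Lie algebra on $x$, $y$, and symbols $u_w$ indexed by
the words of length at most $k-2$, all in weight $1$. Words act on $\mathfrak f$
through the adjoint representation. For $1\le i\le k-1$, put
\[
r_i=\sum_wc_w\;w'\cdot u_{w''},\qquad\text{where }w=w'w''\text{ and }|w'|=i .
\]
Let $\sigma$ be the derivation of $\mathfrak f$ that kills $x$, $y$ and
$u_\emptyset$, and sends $u_{aw}$ to $[a,u_w]$ for $a\in\{x,y\}$. Let $\tilde\sigma$
be defined in the same way, except that it also kills $u_x$ and $u_y$. Then
\[
\sigma\colon r_1\mapsto\cdots\mapsto r_{k-1}\mapsto0,\qquad
\tilde\sigma\colon r_1\mapsto\cdots\mapsto r_{k-2}\mapsto0 .
\]
Hence the Lie algebras
\[
\h=\big(\mathfrak f/(r_1,\dots,r_{k-1})\big)\rtimes\k\sigma,\qquad
\tilde\h=\big(\mathfrak f/(r_1,\dots,r_{k-2})\big)\rtimes\k\tilde\sigma
\]
are quadratic: their relations are $r_1$ and the formulas defining the derivation.
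They are the holonomy Lie algebras of two quotients $A$ and $\tilde A$ of the same
exterior algebra, with $A^3=\tilde A^3=0$.

The derivations have weight $1$, so they do not belong to the derived algebras. We
therefore have a surjection $\tilde\h'\to\h'$. Its kernel is the ideal of
$\mathfrak f/(r_1,\dots,r_{k-2})$ generated by
\[
r_{k-1}=(\ad[x,y])^{m-1}(\ad x)^{k-2m+1}u_\emptyset\in\gamma_m\tilde\h'.
\]
This element has weight $k$. It is nonzero, as one sees by killing the $u_w$ with
$w\ne\emptyset$. Hence $\tilde\phi_k=\phi_k+1$, while
$\h'/\gamma_m\h'\cong\tilde\h'/\gamma_m\tilde\h'$.

Lift the last isomorphism to an isomorphism $\LL\cong\tilde\LL$. It identifies
$J+\gamma_m\LL$ with $\tilde J+\gamma_m\tilde\LL$. Since $\phi_2=\tilde\phi_2$, the
algebras $A$ and $\tilde A$ have the same Hilbert series. By \eqref{eq:euler}, $R$
and $\tilde R$ have the same dimension in each weight. So $U(\LL)\otimes R$ and
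$U(\LL)\otimes\tilde R$ are graded free modules of the same graded rank, and both
map onto $(J+\gamma_m\LL)/\gamma_m\LL$. Each is the direct sum of a minimal free
cover of this module and a free module that maps to zero. Hence there is an
isomorphism between them that commutes with the two surjections. Thus $A$ and
$\tilde A$ are $(m-1)$-equivalent, and so $j$-equivalent.
\end{proof}

For $j=1$, Theorem~\ref{thm:sharp} provides such pairs among Orlik-Solomon
algebras. We do not know whether they exist for $j\ge2$. The first case is the
following.

\begin{question}
Are there two arrangements in $\C^3$ with isomorphic bigraded algebras
$\Tor^E(A,\k)$ and different ranks $\phi_6$?
\end{question}

\end{document}
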